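\documentclass{amsart}
\usepackage{amssymb,enumitem,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Sph{\mathbb{S}}
\newcommand\cR{\mathcal{R}}
\newcommand\acts{\curvearrowright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rotation equivalence and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
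\subjclass[2020]{Primary: 03E15, 37A20}
\keywords{countable Borel equivalence relations, Borel reducibility, strong ergodicity, $S$-arithmetic groups}

\begin{abstract}
Let $\cR_n$ be the orbit equivalence relation of the group of rational rotations on the unit sphere of $\R^n$. We prove that $\cR_n$ is Borel reducible to $\cR_m$ if and only if $n\leq m$, as conjectured by Calderoni. More generally, the relation induced on a homogeneous space by a strongly ergodic dense subgroup of a connected Lie group never reduces to one induced by an algebraic action in smaller dimension. We also compare the relations induced by the groups $\SO_n(\Z[1/S])$. For $n\geq5$ and $S\neq\emptyset$, such a relation reduces to that of $\SO_m(\Z[1/T])$ exactly when $n\leq m$ and $S=T$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ and $F$ be countable Borel equivalence relations on standard Borel spaces $X$ and $Y$. A Borel map $f\colon X\to Y$ is a \emph{homomorphism} from $E$ to $F$ if it sends $E$-equivalent points to $F$-equivalent points. It is a \emph{weak Borel reduction} if it is also countable-to-one, and a \emph{Borel reduction} if
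\[
x\mathbin{E}x'\iff f(x)\mathbin{F}f(x').
\]
We write $E\leq_B^wF$ and $E\leq_BF$, respectively, when such maps exist, and $E<_BF$ when $E\leq_BF$ but $F\not\leq_BE$. The orbit equivalence relation of a Borel action of a countable group $\Gamma$ on $X$ is denoted by $\cR(\Gamma\acts X)$.

Many natural equivalence relations come in families indexed by a dimension, and one expects their complexity to grow with it. Adams and Kechris~\cite{AdaKec} confirmed this for the actions of $\GL_n(\Z)$ on tori, and Thomas~\cite{Tho} for isomorphism of torsion-free abelian groups of rank $n$. Calderoni~\cite{Cal} studied the same question for the \emph{rotation equivalence relations}
\[
\cR_n\coloneqq\cR(\SO_n(\Q)\acts\Sph^{n-1}),\qquad n\geq2.
\]
He showed that $\cR_n$ is not treeable for $n\geq3$, whereas $\cR_2$ is hyperfinite. His main theorem is that $\cR_n\not\leq_B\cR_m$ whenever $n\geq5$ and $m<n$. He conjectured that the complexity of $\cR_n$ increases strictly with $n$, and left two questions open: whether $\cR_4\leq_B\cR_3$, and whether $\cR_n\leq_B\cR_{n+1}$ for $n\geq3$. Our first result proves the conjecture.

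\begin{theorem}\label{thm : main}
For all $m,n\geq2$, we have $\cR_n\leq_B\cR_m$ if and only if $n\leq m$. Thus
\[
\cR_2<_B\cR_3<_B\cR_4<_B\cR_5<_B\dotsb.
\]
The same holds for the restrictions $\cR_n^*$ of these relations to the free parts of the actions.
\end{theorem}

The obstruction in~\cite{Cal} is that the relevant $S$-arithmetic groups have no homomorphism to $\SO_m(\Q)$ with infinite image. This fails for $(n,m)=(4,3)$, since $\SO_4$ maps onto $\SO_3$. The obstruction we use is the dimension of the space, and it applies far beyond rotations. We call an action $H\acts Y$ \emph{algebraic} if it is the action on real points of a linear algebraic $\R$-group acting on an $\R$-variety. Then $\dim Y$ denotes the dimension of that variety.

\begin{theorem}\label{thm : dimension}
Let $G$ be a connected Lie group, $K<G$ a closed subgroup, and $\Gamma<G$ a countable dense subgroup whose translation action on $G$ is strongly ergodic. Let $H\acts Y$ be an algebraic action and $\Lambda<H$ any countable subgroup. If
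\[
\cR(\Gamma\acts G/K)\leq_B^w\cR(\Lambda\acts Y),
\]
then $\dim G/K\leq\dim Y$.
\end{theorem}

By~\cite{BenSax,BIS}, the hypothesis on $\Gamma$ holds whenever $G$ is simple and $\Gamma$ contains a dense subgroup whose adjoint matrices have algebraic entries in some basis. So the theorem applies, for example, to $\SL_n(\Q)$ acting on real flag manifolds and to the rational isometries of hyperbolic space. It also shows that, for $n\geq3$, the least dimension of an algebraic action to which $\cR_n$ reduces is exactly $n-1$.

Borel complexity also remembers which denominators are allowed. For a set $S$ of primes, put $\Gamma_{n,S}=\SO_n(\Z[1/S])$ and $\cR_{n,S}=\cR(\Gamma_{n,S}\acts\Sph^{n-1})$. In \cite[Section~7]{Cal}, continuum many pairwise incomparable relations $\cR_{n,S}$ are found for each fixed $n\geq5$, using almost disjoint sets of primes congruent to $1$ modulo $4$. We obtain the following classification.

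\begin{theorem}\label{thm : classification}
Let $n\geq3$ and $m\geq2$, and let $S\neq\emptyset$ and $T$ be sets of primes. If $n\in\{3,4\}$, assume that $S\neq\{2\}$ and that $2$ belongs to both or to neither of $S$ and $T$. Then:
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item $\cR_{n,S}\leq_B\cR_{m,T}$ if and only if $n\leq m$ and $S=T$;
\item $\cR_{n,S}\leq_B^w\cR_{m,T}$ if and only if $n\leq m$ and $S\subseteq T$.
\end{enumerate}
If the condition in \textup{(b)} fails, every Borel homomorphism from $\cR_{n,S}$ to $\cR_{m,T}$ maps a conull set into a single class.
\end{theorem}

The assumption on the prime $2$ is needed. For instance, if $T$ is a nonempty set of odd primes, then $\cR_{4,T\cup\{2\}}\leq_B^w\cR_{m,T}$ exactly when $m\geq9$. In Section~\ref{sec : two} we settle the cases in which $S$ and $T$ disagree at $2$, except for Borel reducibility in this one family.

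Our method comes from the work of Ioana~\cite{Ioa16,Ioa17}, which builds on an argument of Furman~\cite{Fur}. Ioana compares a homomorphism with its small right translates, and uses strong ergodicity to show that their relative position is nearly constant. In this way he characterized Borel reducibility between translation actions on compact groups under a spectral gap assumption, and treated certain $p$-adic homogeneous spaces~\cite{Ioa16}. In \cite[Theorem~F]{Ioa17} he proved orbit equivalence rigidity for homogeneous spaces of real algebraic groups, when both acting groups are strongly ergodic. The use of tuples with trivial stabilizer also appears in that paper. We adapt these ideas to arbitrary Borel homomorphisms, whose image may be a null set on which the target action is not free. Cocycle superrigidity, on which \cite{Cal} and the related results of \cite{CalRup,DriVae} rest, is not used.

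In Section~3 we construct the reductions that raise the dimension. In Section~4 we prove a rigidity theorem for Borel homomorphisms and deduce Theorems~\ref{thm : main} and~\ref{thm : dimension}. In Section~5 we show that homomorphisms between rotation equivalence relations come from rational representations. This leads to Theorem~\ref{thm : classification} in the last section.

\section{Preliminaries}

\subsection{Strong ergodicity}
Spheres always carry their rotation-invariant probability measure. A homomorphism from $E$ to $F$ is \emph{trivial} if it maps a conull set into one $F$-class, and $E$ is \emph{$F$-ergodic} if every homomorphism from $E$ to $F$ is trivial. For a nonatomic measure, a weak Borel reduction is never trivial.

Let $G$ be a connected Lie group and let $\mu$ be a probability measure in its Haar measure class. We use two standard consequences of the continuity of translation in $L^1$. As $s\to e$, we have $\mu(Bs^{-1})\to\mu(B)$ uniformly over Borel sets $B$. Also, if $\varphi$ is a Borel map from $G$ to a separable metric space, then $x\mapsto\varphi(xs)$ converges to $\varphi$ in measure.

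A countable dense subgroup $\Gamma<G$ acts ergodically on $(G,\mu)$ by left translation. It is generated by $\Gamma\cap U$ for every open identity neighborhood $U$. Indeed, the group $\Gamma'$ generated by $\Gamma\cap U$ is dense, so $G=\Gamma'U$ and $\Gamma=\Gamma'(\Gamma\cap U)$.

\begin{definition}
A countable dense subgroup $\Gamma<G$ is \emph{strongly ergodic} if $\mu(B_k)(1-\mu(B_k))\to0$ for every sequence of Borel sets $B_k\subseteq G$ such that $\mu(\gamma B_k\mathbin{\triangle}B_k)\to0$ for all $\gamma\in\Gamma$.
\end{definition}

This property passes to larger countable subgroups. We use it in the following form.

\begin{lemma}[{\cite[Lemma~2.7]{Ioa16}}]\label{lem : constant}
Let $\Gamma<G$ be strongly ergodic and let $0<\varepsilon<1/3$. There are a finite set $Q\subseteq\Gamma$ and $\eta>0$ with the following property. If $\varphi$ is a Borel map from $G$ to a standard Borel space and
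\[
\mu(\{x:\varphi(\gamma x)\neq\varphi(x)\})<\eta\quad\text{for all }\gamma\in Q,
\]
then $\varphi$ is constant outside a set of measure at most $\varepsilon$.
\end{lemma}

\begin{proof}
Choose $Q$ and $\eta$ so that no Borel set $B$ with $\varepsilon\leq\mu(B)\leq1-\varepsilon$ satisfies $\mu(\gamma^{-1}B\mathbin{\triangle}B)<\eta$ for all $\gamma\in Q$. If all atoms of $\varphi_*\mu$ had mass less than $1-\varepsilon$, some Borel set would have $\varphi_*\mu$-measure in $[\varepsilon,1-\varepsilon]$. Its preimage would be such a $B$.
\end{proof}

\subsection{Dense groups of rotations}
We need two known results. The first extends a theorem of Bourgain and Gamburd~\cite{BouGam}.

\begin{theorem}[{Benoist--de Saxc\'e \cite[Theorem~1.2]{BenSax}}]\label{thm : gap}
Let $G$ be a compact connected Lie group with simple Lie algebra, and let $\Gamma<G$ be countable and dense. Suppose that the matrices of $\Ad\Gamma$ have algebraic entries in some basis. Then $\Gamma\acts G$ has spectral gap. In particular, $\Gamma$ is strongly ergodic.
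\end{theorem}

\begin{theorem}[{Strong approximation \cite[Theorem~7.12]{PlaRap}}]\label{thm : approximation}
Let $\mathbf G$ be a simply connected almost $\Q$-simple $\Q$-group, and let $p$ be a prime such that $\mathbf G(\Q_p)$ is not compact. Then $\mathbf G(\Q)$ is dense in the restricted product of $\mathbf G(\R)$ and the groups $\mathbf G(\Q_\ell)$ for primes $\ell\neq p$.
\end{theorem}

For $n\geq3$, call a prime $p$ \emph{$n$-isotropic} if the sum of $n$ squares is isotropic over $\Q_p$. This holds unless $p=2$ and $n\in\{3,4\}$. We write $\Gamma_{n,p}$ for $\Gamma_{n,\{p\}}$.

\begin{proposition}\label{prop : examples}
If $n\geq3$ and $S$ contains an $n$-isotropic prime, then $\Gamma_{n,S}$ is a strongly ergodic dense subgroup of $\SO_n(\R)$.
\end{proposition}

\begin{proof}
It suffices to treat $\Gamma_{n,p}$ for an $n$-isotropic prime $p$. If $n\neq4$, Theorem~\ref{thm : approximation} for $\Spin_n$ shows that $\Gamma_{n,p}$ is dense, and Theorem~\ref{thm : gap} applies.

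For $n=4$, identify $\R^4$ with the quaternions and $\Sph^3$ with $\Spin_3(\R)$. By the same two theorems, the group $\Delta$ of unit quaternions with coordinates in $\Z[1/p]$ is dense in $\Sph^3$ and acts on it with spectral gap. Hence the product action $\Delta\times\Delta\acts\Sph^3\times\Sph^3$ has spectral gap. The covering $\Sph^3\times\Sph^3\to\SO_4(\R)$, which sends $(q,q')$ to $x\mapsto qx\overline{q'}$, maps $\Delta\times\Delta$ into $\Gamma_{4,p}$. The claim follows.
\end{proof}

\subsection{Algebraic actions}
Let $H\acts Y$ be an algebraic action. Its orbits are locally closed in the Hausdorff topology, and hence they are the fibers of a Borel map into a standard Borel space \cite[Theorems~3.1.3 and~2.1.14]{Zim}. Since $Y$ is a finite union of semialgebraic sets of dimension at most $\dim Y$, no manifold of larger dimension admits a continuous injection into $Y$.

Let $W\subseteq Y$ be Zariski closed. The Zariski topology is Noetherian, so $hW\subseteq W$ implies $hW=W$. Therefore $H_W=\{h\in H:hW=W\}$ is the group of real points of an algebraic subgroup. Let $L_W$ be the quotient of $H_W$ by the pointwise stabilizer of $W$. This Lie group acts faithfully on $W$, and the fixed set of each of its elements is Zariski closed. By the preceding paragraph, applied to $H_W\acts Y^j$, the $L_W$-orbits in $W^j$ are the fibers of a Borel map. For $\Lambda<H$, we denote by $\Lambda_W$ the image of $\Lambda\cap H_W$ in $L_W$.

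\begin{lemma}\label{lem : free}
Let $\nu$ be a Borel probability measure on $W$ which vanishes on all proper Zariski closed subsets, and let $N=\dim L_W+1$. Then $\nu^N$-almost every point of $W^N$ has trivial stabilizer in $L_W$.
\end{lemma}

\begin{proof}
The tuples with nontrivial stabilizer form a $\sigma$-compact set, so we may use Fubini's theorem and choose the coordinates one at a time. Let $P$ be the stabilizer of the coordinates chosen so far. It is a quotient of a real algebraic group, so it has finitely many components. If $\dim P>0$, the fixed set of the identity component $P^0$ is a proper Zariski closed subset of $W$. So almost every choice of the next coordinate lowers the dimension of the stabilizer. If $P$ is finite, the fixed sets of its nontrivial elements are null, and almost every choice of the next coordinate makes the stabilizer trivial.
\end{proof}

\section{Raising the dimension}

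The equatorial embedding $\Sph^{n-1}\to\Sph^n$ is not a reduction, because a rotation of $\R^{n+1}$ can induce a reflection of the equator. We place each point on a parallel of transcendental height instead. The height must depend on the point, and must be recoverable from the orbit of the image.

\begin{proposition}\label{prop : up}
For every $n\geq2$ and every set $S$ of primes, there is an injective Borel reduction from $\cR_{n,S}$ to $\cR_{n+1,S}$ which maps the free part into the free part.
\end{proposition}

\begin{proof}
Fix numbers $b_0,b_1,\dotsc\in(0,1)$ which are algebraically independent over $\Q$, and put $a_i=\sqrt{1-b_i^2}$. For $z\in\R^k$, let $i(z)$ be the least $i$ such that $b_i,b_{i+1},\dotsc$ are algebraically independent over the field $\Q(z)$.

Such an $i$ exists. Otherwise there would be $k+1$ disjoint finite sets of $b_j$'s, each algebraically dependent over $\Q(z)$. If $s$ is their total size, then together with $z$ they would generate a field of transcendence degree at most $k+s-(k+1)<s$, which is impossible. The function $i$ is Borel, and $i(z)$ depends only on the algebraic closure of $\Q(z)$. In particular it is $\GL_k(\Q)$-invariant.

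Define
\[
f\colon\Sph^{n-1}\to\Sph^n,\qquad f(x)=\big(a_{i(x)}x,\ b_{i(x)}\big).
\]
This map is Borel and injective, and $f(\gamma x)=(\gamma\oplus1)f(x)$ for $\gamma\in\Gamma_{n,S}$. The fields $\Q(f(x))$ and $\Q(x,b_{i(x)})$ have the same algebraic closure. Hence
\begin{equation}\label{eq : index}
i(f(x))=i(x)+1.
\end{equation}

Suppose that $\lambda f(x)=f(x')$ with $\lambda\in\Gamma_{n+1,S}$. By~\eqref{eq : index} we have $i(x)=i(x')$. Write $a=a_{i(x)}$ and $b=b_{i(x)}$, and let $(u,t)\in\Q^n\times\Q$ be the last row of $\lambda$. Then $a\langle u,x\rangle+tb=b$, so
\[
(1-b^2)\langle u,x\rangle^2=(1-t)^2b^2.
\]
Since $b$ is transcendental over $\Q(x)$, this forces $\langle u,x\rangle=0$ and $t=1$. As $\lambda$ is orthogonal, it follows that $\lambda=\gamma\oplus1$ with $\gamma\in\Gamma_{n,S}$, and $\gamma x=x'$. Thus $f$ is a reduction. Taking $x'=x$ shows that $f$ maps the free part into the free part.
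\end{proof}

\section{Rigidity of Borel homomorphisms}

Throughout this section, $G$ is a connected Lie group with universal cover $\pi\colon\widetilde G\to G$, the subgroup $\Gamma<G$ is countable, dense and strongly ergodic, and $\widetilde\Gamma=\pi^{-1}(\Gamma)$. We also fix an algebraic action $H\acts Y$ and a countable subgroup $\Lambda<H$.

\subsection{Translation actions}

\begin{theorem}\label{thm : rigidity}
Let $\theta\colon G\to Y$ be a Borel homomorphism from $\cR(\Gamma\acts G)$ to $\cR(\Lambda\acts Y)$. There are a Zariski closed set $W\subseteq Y$, a point $y\in W$ and a continuous group homomorphism $\delta\colon\widetilde G\to L_W$ such that:
\begin{enumerate}[label={\upshape(\roman*)},leftmargin=2pc]
\item $\delta(\widetilde G)y$ is Zariski dense in $W$;
\item $\delta(\widetilde\Gamma)\subseteq\Lambda_W$;
\item $\theta(\pi(g))\in\Lambda\cdot\delta(g)y$ for almost every $g\in\widetilde G$.
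\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the choice of $W$.}
Let $W$ be minimal among the Zariski closed sets with $\mu(\theta^{-1}(W))>0$. By ergodicity, $\Gamma\theta^{-1}(W)$ is conull. For $x$ in this set, replace $\theta(x)$ by $\theta(\gamma x)$, where $\gamma$ is the first element of a fixed enumeration of $\Gamma$ with $\theta(\gamma x)\in W$. On the complement, replace $\theta$ by a constant in $W$. The new map is a homomorphism and is $\Lambda$-equivalent to the old one almost everywhere, so it suffices to prove the theorem for it.

The new preimage of a proper Zariski closed subset of $W$ lies, up to a null set, in the $\Gamma$-saturation of the old preimage. So we may assume that $\theta(G)\subseteq W$ and that
\begin{equation}\label{eq : diffuse}
\nu\coloneqq\theta_*\mu\text{ vanishes on all proper Zariski closed subsets of }W.
\end{equation}

Let $\gamma\in\Gamma$ and $\lambda\in\Lambda$. If $\theta(\gamma x)=\lambda\theta(x)$ on a non-null set, then $\nu(W\cap\lambda^{-1}W)>0$, so $\lambda\in H_W$. Hence there are Borel maps $\alpha_\gamma\colon G\to\Lambda_W$ such that
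\[
\theta(\gamma x)=\alpha_\gamma(x)\theta(x)\quad\text{for almost every }x.
\]

\emph{Step 2: small configurations.}
Put $L=L_W$, $N=\dim L+1$ and $\varepsilon=1/100$. For $\bar t=(t_1,\dotsc,t_j)\in G^j$, write
\[
\theta(x\bar t)=(\theta(xt_1),\dotsc,\theta(xt_j))\in W^j.
\]
We claim that some open identity neighborhood $U\subseteq G$ has the following properties.
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item $\mu(Bs^{-1})\leq\mu(B)+\varepsilon$ for all Borel $B\subseteq G$ and all $s\in U$.
\item For every $j\leq2N$ and every $\bar t\in U^j$, the $L$-orbit of $\theta(x\bar t)$ is the same for all $x$ outside a set of measure at most $\varepsilon$.
\end{enumerate}
Take $Q$ and $\eta$ from Lemma~\ref{lem : constant}. Give the countable set $\Lambda_W$ the discrete metric. We can then choose $U$ so that (a) holds and
\[
\mu(\{x:\alpha_\gamma(xt)\neq\alpha_\gamma(x)\})<\frac{\eta}{2N}\qquad(\gamma\in Q,\ t\in U).
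\]
For $\gamma\in Q$ and $\bar t\in U^j$, it follows that $\theta(\gamma x\bar t)=\alpha_\gamma(x)\theta(x\bar t)$ outside a set of measure less than $\eta$. Now apply Lemma~\ref{lem : constant} to the composition of $x\mapsto\theta(x\bar t)$ with a Borel map whose fibers are the $L$-orbits. This gives (b).

\emph{Step 3: a local homomorphism.}
Let $U_0$ be an open identity neighborhood with $U_0U_0\subseteq U$. The map $(x,\bar a)\mapsto x\bar a$ sends $\mu^{N+1}$ to a measure absolutely continuous with respect to $\mu^N$. By Lemma~\ref{lem : free} and Fubini's theorem, we can therefore fix $\bar a\in U_0^N$ such that $\theta(x\bar a)$ has trivial stabilizer for almost every $x$. By (b), there are a tuple $\bar w\in W^N$ with trivial stabilizer and a Borel set $D$ with $\mu(D)\geq1-\varepsilon$ such that $\theta(x\bar a)\in L\bar w$ for $x\in D$. Define a Borel map $h\colon G\to L$ by
\[
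\theta(x\bar a)=h(x)\bar w\quad\text{for }x\in D,\qquad h(x)=e\quad\text{for }x\notin D.
\]

Let $s\in U_0$. For $x\in D\cap Ds^{-1}$, the tuple $(\theta(x\bar a),\theta(xs\bar a))$ lies in the orbit of $(\bar w,h(x)^{-1}h(xs)\bar w)$. Since $\bar w$ has trivial stabilizer, this orbit determines $h(x)^{-1}h(xs)$. By (a), and by (b) for the tuple $(\bar a,s\bar a)$, there is $\delta_0(s)\in L$ such that
\begin{equation}\label{eq : local}
h(xs)=h(x)\delta_0(s)\quad\text{outside a set of measure at most }4\varepsilon.
\end{equation}
In the same way, (b) for the tuple $(\bar a,e)$ gives $y_0\in W$ such that
\begin{equation}\label{eq : point}
\theta(x)=h(x)y_0\quad\text{outside a set of measure at most }2\varepsilon.
\end{equation}

Suppose that $s,s',ss'\in U_0$. By~\eqref{eq : local} and (a), outside a set of measure at most $13\varepsilon<1$ we have
\[
h(x)\delta_0(ss')=h(xss')=h(xs)\delta_0(s')=h(x)\delta_0(s)\delta_0(s').
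\]
So $\delta_0$ is a local homomorphism. As $s\to e$, the map $x\mapsto h(x)^{-1}h(xs)$ tends to $e$ in measure, so \eqref{eq : local} shows that $\delta_0$ is continuous at $e$. Since $\widetilde G$ is simply connected, there is a continuous homomorphism $\delta_1\colon\widetilde G\to L$ which agrees with $\delta_0\circ\pi$ on an identity neighborhood $U_1\subseteq\pi^{-1}(U_0)$.

\emph{Step 4: conclusion.}
For every $s\in U_1$, equations~\eqref{eq : local} and~\eqref{eq : point} together with (a) give
\[
\theta(x\pi(s))=h(x)\delta_1(s)y_0
\]
for $x$ outside a set of measure at most $7\varepsilon$. By Fubini's theorem, some point $x=\pi(g_0)$ satisfies this equation for a non-null set of $s$. Put $c=h(\pi(g_0))\delta_1(g_0)^{-1}$, $\delta=c\delta_1c^{-1}$ and $y=cy_0$. Then
\[
A=\{g\in\widetilde G:\theta(\pi(g))=\delta(g)y\}
\]
is not null. Together with~\eqref{eq : diffuse}, this proves (i).

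If $\gamma\in\widetilde\Gamma$ is close enough to $e$, then $A\cap\gamma^{-1}A$ is not null. On a non-null subset of it, $\alpha_{\pi(\gamma)}\circ\pi$ takes a constant value $\lambda\in\Lambda_W$, and
\[
\lambda\theta(\pi(g))=\theta(\pi(\gamma g))=\delta(\gamma)\theta(\pi(g)).
\]
Thus the fixed set of $\lambda^{-1}\delta(\gamma)$ has positive $\nu$-measure. By~\eqref{eq : diffuse} it is all of $W$, so $\delta(\gamma)=\lambda$. These elements $\gamma$ generate $\widetilde\Gamma$, which proves (ii). By (ii), the set where (iii) holds is $\widetilde\Gamma$-invariant. It contains $A$, so it is conull.
\end{proof}

\subsection{Proof of Theorems~\ref{thm : main} and~\ref{thm : dimension}}
Let $K<G$ be closed, and let $f\colon G/K\to Y$ be a Borel homomorphism from $\cR(\Gamma\acts G/K)$ to $\cR(\Lambda\acts Y)$. Apply Theorem~\ref{thm : rigidity} to $\theta(x)=f(xK)$. Put $\widetilde K=\pi^{-1}(K)$, and let $P=\{g\in\widetilde G:\delta(g)y=y\}$. The orbit map is a continuous injection of $\widetilde G/P$ into $Y$, so
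\begin{equation}\label{eq : dimension}
\dim\widetilde G/P\leq\dim Y.
\end{equation}

\begin{lemma}\label{lem : stabilizer}
We have $\widetilde K^0\subseteq P$. If $f$ is countable-to-one, then $\widetilde K^0=P^0$.
\end{lemma}

\begin{proof}
Let $X\subseteq\widetilde G$ be the conull set where Theorem~\ref{thm : rigidity}(iii) holds. By Fubini's theorem, there is $g\in X$ such that $gk\in X$ for Haar-almost every $k\in\widetilde K$, and $gs\in X$ for Haar-almost every $s\in P$.

For these $k$, the point $\delta(gk)y$ lies in the countable set $\Lambda\theta(\pi(g))$. So countably many cosets of $P\cap\widetilde K$ cover almost all of $\widetilde K$. Hence $P\cap\widetilde K$ has positive measure in $\widetilde K$, and is therefore open in it.

For these $s$, the point $f(\pi(gs)K)$ lies in the countable set $\Lambda\delta(g)y$. If $f$ is countable-to-one, then the cosets $\pi(gs)K$ also lie in a countable set. The same argument shows that $P\cap\widetilde K$ is open in $P$.
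\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm : dimension}]
If $f$ is a weak Borel reduction, Lemma~\ref{lem : stabilizer} gives $\dim G/K=\dim\widetilde G/P$. Now use~\eqref{eq : dimension}.
\end{proof}

For spheres there is no need to assume that $f$ is countable-to-one.

\begin{corollary}\label{cor : ergodic}
Let $n\geq3$ and let $\Gamma<\SO_n(\R)$ be strongly ergodic. If $\dim Y<n-1$, then $\cR(\Gamma\acts\Sph^{n-1})$ is $\cR(\Lambda\acts Y)$-ergodic.
\end{corollary}

\begin{proof}
Take $K=\SO_{n-1}(\R)$. The $\mathfrak{so}_{n-1}$-module $\mathfrak{so}_n/\mathfrak{so}_{n-1}\cong\R^{n-1}$ is irreducible over $\R$. So, by Lemma~\ref{lem : stabilizer}, the Lie algebra of $P$ is $\mathfrak{so}_{n-1}$ or $\mathfrak{so}_n$. The first case is excluded by~\eqref{eq : dimension}. In the second case $P=\widetilde G$, and $f(x)\in\Lambda y$ for almost every $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm : main}]
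If $n\leq m$, iterate Proposition~\ref{prop : up} with $S$ the set of all primes. This gives $\cR_n\leq_B\cR_m$ and $\cR_n^*\leq_B\cR_m^*$.

If $n>m\geq2$, then $\cR_n$ is $\cR_m$-ergodic by Proposition~\ref{prop : examples} and Corollary~\ref{cor : ergodic}. Hence $\cR_n\not\leq_B\cR_m$. The free part is conull, since its complement lies in countably many proper subspaces. So a reduction from $\cR_n^*$ to $\cR_m^*$, extended by a constant, would be a nontrivial homomorphism from $\cR_n$ to $\cR_m$. Thus $\cR_n^*\not\leq_B\cR_m^*$ as well.
\end{proof}

\section{Homomorphisms between spheres}

For rational rotations we can improve Theorem~\ref{thm : rigidity}. The set $W$ need not be defined over $\Q$, but $\delta$ extends to a representation that is. We call a homomorphism $\SO_n(\R)\to\SO_m(\R)$ \emph{rational} if it is given by polynomials with rational coefficients. A subspace of $\R^m$ is \emph{rational} if it is spanned by rational vectors. We regard $\SO_{n-1}(\R)$ as the stabilizer of the last basis vector $e_n$.

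\begin{theorem}\label{thm : spheres}
Let $n\geq3$, let $\Gamma<\SO_n(\Q)$ be strongly ergodic in $\SO_n(\R)$, and let $\Lambda<\SO_m(\Q)$. Let $f$ be a Borel homomorphism from $\cR(\Gamma\acts\Sph^{n-1})$ to $\cR(\Lambda\acts\Sph^{m-1})$. There are a rational homomorphism $\rho\colon\SO_n(\R)\to\SO_m(\R)$, a $\rho$-invariant rational subspace $V\subseteq\R^m$, and a unit vector $y\in V$ fixed by $\rho(\SO_{n-1}(\R))$ such that:
\begin{enumerate}[label={\upshape(\roman*)},leftmargin=2pc]
\item $\rho$ is trivial on $V^\perp$, and for each $\gamma\in\Gamma$ some element of $\Lambda$ agrees with $\rho(\gamma)$ on $V$;
\item the map $\Phi(ge_n)=\rho(g)y$ satisfies $f(x)\in\Lambda\Phi(x)$ for almost every $x\in\Sph^{n-1}$;
\item as a representation of $\SO_n(\R)$, the span of $\Phi(\Sph^{n-1})$ is a sum of spaces of spherical harmonics.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm : rigidity} to $\theta(g)=f(ge_n)$, with $H=\SO_m(\R)$ and $Y=\Sph^{m-1}$. Let $V_0$ be the linear span of $W$, which is also the span of $\delta(\widetilde G)y$. Restriction to $V_0$ identifies $L_W$ with a subgroup of the orthogonal group of $V_0$.

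The preimage $\widetilde K$ of $\SO_{n-1}(\R)$ in $\widetilde G=\Spin_n(\R)$ is connected, so it fixes $y$ by Lemma~\ref{lem : stabilizer}. It contains the central subgroup $\ker\pi$, which therefore acts trivially on $V_0$. Thus we may view $\delta$ as a representation of $\SO_n(\R)$ on $V_0$. The map $\Phi(ge_n)=\delta(g)y$ is well defined and satisfies $f(x)\in\Lambda\Phi(x)$ almost everywhere.

The map $v\mapsto\langle v,\Phi(\cdot)\rangle$ embeds $V_0$ equivariantly in the space of continuous functions on $\Sph^{n-1}$. Every finite-dimensional invariant space of such functions is a sum of spaces of homogeneous harmonic polynomials. This gives (iii). Each of these spaces has a basis of polynomials with rational coefficients. So we can fix a basis of $V_0$, of size $d$ say, in which the entries of $\delta(g)$ are rational polynomials in the entries of $g$.

Let $\Lambda_1$ be the group of those $\lambda\in\Lambda$ which preserve $V_0$ and satisfy $\lambda|_{V_0}\in\delta(\Gamma)$. Let $\mathcal A\subseteq M_m(\Q)$ and $\mathcal B\subseteq M_d(\Q)$ be the $\Q$-spans of $\Lambda_1$ and of $\delta(\Gamma)$. By Theorem~\ref{thm : rigidity}(ii), restriction to $V_0$ maps $\Lambda_1$ onto $\delta(\Gamma)$. Hence it is a surjective homomorphism of $\Q$-algebras $\mathcal A\to\mathcal B$. Let $\mathcal J$ be its kernel, and put
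\[
V=\{v\in\R^m:av=0\text{ for all }a\in\mathcal J\}.
\]
This subspace is rational and contains $V_0$. It is $\mathcal A$-invariant because $\mathcal J$ is an ideal, and $\mathcal A$ acts on it through $\mathcal A/\mathcal J\cong\mathcal B$. We obtain a homomorphism of $\Q$-algebras
\[
\sigma\colon\mathcal B\to\End(V\cap\Q^m),\qquad\sigma(\lambda|_{V_0})=\lambda|_V\quad(\lambda\in\Lambda_1).
\]
Extend $\sigma$ to a $\Q$-linear map on $M_d(\Q)$, and then $\R$-linearly. Define
\[
\rho(g)=\sigma(\delta(g))\oplus\mathrm{id}_{V^\perp}.
\]
This is a polynomial map with rational coefficients, and it satisfies (i). On $\Gamma$ it is multiplicative, takes orthogonal values, and satisfies $\rho(g)|_{V_0}=\delta(g)$. By density the same holds on $\SO_n(\R)$, and by connectedness $\rho$ takes values in $\SO_m(\R)$. In particular $\Phi(ge_n)=\rho(g)y$, which gives (ii).
\end{proof}

\section{Comparing the $S$-arithmetic subrelations}

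\subsection{Proof of Theorem~\ref{thm : classification}}
For an integer $M\geq1$, let $\Gamma_{n,S}(M)$ be the group of matrices in $\Gamma_{n,S}$ that are congruent to the identity modulo $M\Z[1/S]$. It has finite index in $\Gamma_{n,S}$. Since $\SO_n(\R)$ is connected, it is dense whenever $\Gamma_{n,S}$ is.

\begin{proposition}\label{prop : primes}
Let $n\geq3$, suppose that $S$ contains an $n$-isotropic prime, and let $f$ be a nontrivial Borel homomorphism from $\cR_{n,S}$ to $\cR_{m,T}$.
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item We have $n\leq m$, and every $n$-isotropic prime in $S$ belongs to $T$.
\item If $f$ is a reduction, then $\Gamma_{n,T}(M)\subseteq\Gamma_{n,S}$ for some $M$, and every $n$-isotropic prime in $T$ belongs to $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop : examples} and Corollary~\ref{cor : ergodic}, we have $n\leq m$. Take $\rho$, $V$ and $\Phi$ from Theorem~\ref{thm : spheres}. Since $f$ is nontrivial, so is $\rho$. Write the entries of $\rho(1+X)-1$ as rational polynomials in the entries of $X$, and let $M$ be a common denominator of their coefficients. These polynomials have no constant term, so
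\begin{equation}\label{eq : congruence}
\rho(\Gamma_{n,S'}(M))\subseteq\Gamma_{m,S'}\quad\text{for every set of primes }S'.
\end{equation}

(a) Suppose that $p\in S\smallsetminus T$ is $n$-isotropic, and let $\gamma\in\Gamma_{n,p}(M)$. Then $\rho(\gamma)$ maps the lattice $V\cap\Z^m$ into $\Z[1/p]^m$ by~\eqref{eq : congruence}, and into $\Z[1/T]^m$ by Theorem~\ref{thm : spheres}(i). As $\Z[1/p]\cap\Z[1/T]=\Z$, it preserves this lattice. A Euclidean lattice has finitely many isometries, and $\rho$ is trivial on $V^\perp$. So $\rho$ has finite image on the dense subgroup $\Gamma_{n,p}(M)$. Hence $\rho$ is trivial, a contradiction.

(b) Let $\gamma\in\Gamma_{n,T}(M)$. By~\eqref{eq : congruence}, the points $\Phi(x)$ and $\Phi(\gamma x)=\rho(\gamma)\Phi(x)$ are $\cR_{m,T}$-equivalent. So are $f(x)$ and $f(\gamma x)$, for almost every $x$. Since $f$ is a reduction, $\gamma x\in\Gamma_{n,S}x$ almost everywhere. Therefore $\gamma$ agrees with a single element of $\Gamma_{n,S}$ on a non-null set. Such a set spans $\R^n$, so $\gamma\in\Gamma_{n,S}$.

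Finally, if $p\in T\smallsetminus S$, then $\Gamma_{n,p}(M)$ lies in the finite group $\Gamma_{n,p}\cap\Gamma_{n,S}=\SO_n(\Z)$. Thus $p$ is not $n$-isotropic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm : classification}]
If $n\leq m$, Proposition~\ref{prop : up} gives $\cR_{n,S}\leq_B\cR_{m,S}$. If also $S\subseteq T$, the same map is a weak Borel reduction to $\cR_{m,T}$. Under the hypotheses of the theorem, $S$ contains an $n$-isotropic prime, and every prime in $S\mathbin{\triangle}T$ is $n$-isotropic. So the remaining assertions follow from Proposition~\ref{prop : primes}.
\end{proof}

\subsection{The prime $2$}\label{sec : two}
Assume from now on that $S$ contains an odd prime. A sum of three squares of integers, not all even, is never divisible by $4$. Hence the entries of a matrix in $\SO_3(\Q)$ have odd denominators, and
\begin{equation}\label{eq : three}
\Gamma_{3,S}=\Gamma_{3,S\smallsetminus\{2\}}.
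\end{equation}
So for $n=3$ we can always apply Theorem~\ref{thm : classification}, after adding $2$ to $S$ or removing it. The case $n=4$ is different.

\begin{proposition}\label{prop : two}
Suppose that $S$ contains an odd prime.
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item If $2\in T\smallsetminus S$, then $\cR_{4,S}\not\leq_B\cR_{m,T}$ for every $m$. Moreover, $\cR_{4,S}\leq_B^w\cR_{m,T}$ if and only if $m\geq4$ and $S\subseteq T$.
\item If $2\in S\smallsetminus T$, then $\cR_{4,S}\leq_B^w\cR_{m,T}$ if and only if $m\geq9$ and $S\smallsetminus\{2\}\subseteq T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $\R^4$ with the quaternions, and let unit quaternions act by left multiplication. Put $\omega=(-1+\mathbf i+\mathbf j+\mathbf k)/2$. It is an element of $\Gamma_{4,2}$ of order $3$ with no nonzero fixed vector.

(a) The assertion on weak reducibility follows from Propositions~\ref{prop : up} and~\ref{prop : primes}. Suppose that there is a Borel reduction, and take $M$ as in Proposition~\ref{prop : primes}(b). Fix $p\in S$, so that $p$ is odd and $p\in T$. Theorem~\ref{thm : approximation} gives a rational unit quaternion $q$ with $q-\omega\in\Z_2^4$ and $q-1\in M\Z_\ell^4$ for all primes $\ell\neq2,p$. Then $q\in\Gamma_{4,T}(M)$ but $q\notin\Gamma_{4,S}$, a contradiction.

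(b) For $x\in\Sph^3$, let $c(x)\in\SO_3(\R)$ be conjugation by $x$ on the pure quaternions. The map $x\mapsto c(x)/\sqrt3$ is two-to-one from $\Sph^3$ into the unit sphere of $M_3(\R)=\R^9$. Write $\gamma\in\Gamma_{4,S}$ as $\gamma(x)=qx\overline{q'}$ with real unit quaternions $q,q'$. Then $c(\gamma x)=c(q)c(x)c(q')^{-1}$, where
\[
c(q)v=\gamma(v)\overline{\gamma(1)}\qquad\text{and}\qquad c(q')v=\overline{\gamma(1)}\gamma(v).
\]
Thus $c(q),c(q')\in\Gamma_{3,S}$. By~\eqref{eq : three}, our map is a weak Borel reduction from $\cR_{4,S}$ to $\cR_{9,S\smallsetminus\{2\}}$. Together with Proposition~\ref{prop : up}, this shows that the condition is sufficient.

Conversely, suppose that there is a weak Borel reduction. Proposition~\ref{prop : primes} gives $S\smallsetminus\{2\}\subseteq T$. By Proposition~\ref{prop : up}, it remains to rule out $m=8$. Take $\rho$ and $V$ from Theorem~\ref{thm : spheres}. The harmonics of degree $\ell$ on $\Sph^3$ have dimension $(\ell+1)^2$, so $V$ contains a copy of the standard representation $\R^4$. Both representations are rational, so there is a rational equivariant embedding $\R^4\to V$. Let $V_1$ be its image. The quadratic form on $V_1\cap\Q^8$ is a nonzero multiple of the sum of four squares, and is therefore anisotropic over $\Q_2$.

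Some $\lambda\in\Gamma_{8,T}\subseteq\SO_8(\Z_2)$ agrees with $\rho(\omega)$ on $V_1$. The group $\SO_8(\Z_2)$ has an open pro-$2$ subgroup, so the Sylow $3$-subgroup of the closure of $\langle\lambda\rangle$ is finite. It contains an element $\tau$ which also acts as $\rho(\omega)$ on $V_1\cap\Q^8$. Averaging over the powers of $\tau$ gives an orthogonal decomposition into unimodular lattices
\[
\Z_2^8=\Omega_0\oplus\Omega_1,\qquad\Omega_0=\ker(1-\tau),\quad\Omega_1=(1-\tau)\Z_2^8.
\]
The lattice $\Omega_1$ is even, because $\langle x-\tau x,x-\tau x\rangle=2\langle x,x\rangle-2\langle x,\tau x\rangle$. So $\Omega_0$ contains a vector $v$ with $\langle v,v\rangle$ odd, and $\Omega_1$ has rank at most $7$.

An even unimodular $\Z_2$-lattice is an orthogonal sum of hyperbolic planes, say $r$ of them, and at most one copy of the form $\beta=2(s^2+st+t^2)$ \cite[Section~93]{OMe}. The space $\Omega_1\otimes\Q_2$ contains the $\Q_2$-span of $V_1\cap\Q^8$, which is anisotropic of dimension $4$. Hence the rank of $\Omega_1$ is at least $r+4$. The only possibility is that $\Omega_1$ is the sum of two hyperbolic planes and $\beta$. The sum of eight squares is hyperbolic over $\Q_2$, so Witt cancellation gives $\Omega_0\otimes\Q_2\cong-\beta$. But every nonzero value of $\beta$ on $\Q_2^2$ has odd valuation. This contradicts the existence of $v$.
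\end{proof}

\begin{remark}
We leave two questions open. The first is whether $\cR_{4,T\cup\{2\}}\leq_B\cR_{m,T}$ for a given $m\geq9$ and a given nonempty set $T$ of odd primes. The second is whether Theorem~\ref{thm : dimension} holds for every countable dense subgroup of a compact simple group. This would follow from the spectral gap conjecture discussed in~\cite{BenSax}. For general $G$, density alone does not suffice. Indeed, $\cR(\Q^2\acts\R^2)$ is hyperfinite~\cite{GaoJac}, so it reduces to the nonsmooth relation $\cR_2$ on the circle.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AdaKec}
S.~Adams and A.~S. Kechris, \emph{Linear algebraic groups and countable Borel equivalence relations}, J. Amer. Math. Soc. \textbf{13} (2000), 909--943.

\bibitem{BenSax}
Y.~Benoist and N.~de Saxc\'e, \emph{A spectral gap theorem in simple Lie groups}, Invent. Math. \textbf{205} (2016), 337--361.

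\bibitem{BouGam}
J.~Bourgain and A.~Gamburd, \emph{On the spectral gap for finitely-generated subgroups of $\mathrm{SU}(2)$}, Invent. Math. \textbf{171} (2008), 83--121.

\bibitem{BIS}
R.~Boutonnet, A.~Ioana, and A.~Salehi Golsefidy, \emph{Local spectral gap in simple Lie groups and applications}, Invent. Math. \textbf{208} (2017), 715--802.

\bibitem{Cal}
F.~Calderoni, \emph{Rotation equivalence and cocycle superrigidity}, J. Lond. Math. Soc. (2) \textbf{107} (2023); arXiv:2203.05135.

\bibitem{CalRup}
F.~Calderoni and D.~Rupp, \emph{Borel rigidity for higher rank lattices}, preprint (2026), arXiv:2611.09695.

\bibitem{DriVae}
D.~Drimbe and S.~Vaes, \emph{Superrigidity for dense subgroups of Lie groups and their actions on homogeneous spaces}, Math. Ann. \textbf{386} (2023), 2015--2059.

\bibitem{Fur}
A.~Furman, \emph{A survey of measured group theory}, in: Geometry, rigidity, and group actions, Univ. Chicago Press, 2011, 296--374.

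\bibitem{GaoJac}
S.~Gao and S.~Jackson, \emph{Countable abelian group actions and hyperfinite equivalence relations}, Invent. Math. \textbf{201} (2015), 309--383.

\bibitem{Ioa16}
A.~Ioana, \emph{Orbit equivalence and Borel reducibility rigidity for profinite actions with spectral gap}, J. Eur. Math. Soc. \textbf{18} (2016), 2733--2784; arXiv:1309.3026.

\bibitem{Ioa17}
A.~Ioana, \emph{Strong ergodicity, property \textup{(T)}, and orbit equivalence rigidity for translation actions}, J. Reine Angew. Math. \textbf{733} (2017), 203--250; arXiv:1406.6628.

\bibitem{OMe}
O.~T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{PlaRap}
V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Tho}
S.~Thomas, \emph{The classification problem for torsion-free abelian groups of finite rank}, J. Amer. Math. Soc. \textbf{16} (2003), 233--258.

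\bibitem{Zim}
R.~J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
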